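\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\name}[1]{\textsc{#1}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Relatively Minimal Quasihomogeneous 3-Folds]{A Short
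Classification of the Relatively Minimal Quasihomogeneous 3-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kebekus' classification of the 3-dimensional
Mori fiber spaces on which a non-solvable linear algebraic group has a
dense orbit. The main tool is a normal form for the action of
$\mathfrak{sl}_2$ on one open cell. No classification of Fano
threefolds or of extremal contractions is needed. We also show that
one family of $\PP_1$-bundles must be added to the original list.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective threefold with $\Q$-factorial terminal
singularities. It is called relatively minimal if it has an extremal
contraction $\phi:X\to Y$ with $\dim Y<3$. Thus $Y$ is normal and
projective, $\phi_*\cO_X=\cO_Y$, $\rho(X/Y)=1$, and $-K_X$ is
$\phi$-ample. \name{Kebekus} \cite{Keb} determined the relatively
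minimal threefolds which are quasihomogeneous under a non-solvable
linear algebraic group. The purpose of this paper is to give a simpler
proof of his theorem.

The following varieties appear. Write $\Sigma_n$ for the
\name{Hirzebruch} surfaces, $\FF_n=\PP_{(1,1,n)}$ for the cones over
the rational normal curves, and $R_m$ for the binary forms of degree
$m$. A ``linear bundle'' is the space $\PP(\cE)$ of rank one quotients
of a vector bundle $\cE$. It is ``split'' if $\cE$ is a sum of line
bundles.

\begin{itemize}
\item The closures of the $SL_2$-orbits in $\PP(R_m)$, $m=3,4,6,12$,
of the forms whose roots are the vertices of a regular triangle,
tetrahedron, octahedron and icosahedron. These are $\PP_3$, the smooth
quadric $\Q_3$, and the varieties $V_5$ and $V_{22}^S$ of \name{Mukai}
and \name{Umemura}. All four are \name{Fano} manifolds of
\name{Picard} number one \cite{MU83}.

\item The quadric- and $\FF_4$-degenerations over $\PP_1$ of
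example~\ref{ex:deg}.

\item The singular $\PP_1$-bundles over $\FF_2$ of
example~\ref{ex:cone}.

\item The diagonally twisted bundles $X_{\Sigma_n,k_0,k_\infty}$,
$n\geq 0$, and $X_{\Sigma_0,n}$, $n\geq 1$, of
examples~\ref{ex:twist} and \ref{ex:diag}.
\end{itemize}

\begin{thm}\label{main}
Let $X$ be a complex projective threefold with $\Q$-factorial terminal
singularities, and let $\phi:X\to Y$ be an extremal contraction with
$\dim Y<3$. Suppose that a connected, non-solvable linear algebraic
group $G$ acts on $X$ with finite kernel and with a dense orbit.
\begin{itemize}
\item If $Y$ is a point, then $X$ is $\PP_3$, $\Q_3$, $V_5$,
$V_{22}^S$, $\PP_{(1,1,1,2)}$ or $\PP_{(1,1,2,3)}$.

\item If $Y$ is a curve, then $X$ is a linear $\PP_2$-bundle over
$\PP_1$, a quadric-degeneration or an $\FF_4$-degeneration.

\item If $Y$ is a singular surface, then $X$ is a singular
$\PP_1$-bundle over $Y\cong\FF_2$.

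\item If $Y$ is a smooth surface, then $X$ is smooth, and one of the
following holds:
\begin{itemize}
\item $X\cong Y\times\PP_1$;
\item $Y\cong\Sigma_n$, and $X$ is a split linear bundle or a
diagonally twisted bundle;
\item $Y\cong\PP_2$, and $X$ is a split linear bundle, a blow-down of
some $X_{\Sigma_1,k_0,0}$, or the quotient by $\Z_2$ of a split or
diagonally twisted bundle over $\Sigma_0$.
\end{itemize}
\end{itemize}
\end{thm}

This is \cite[thm.~1.1]{Keb} with one correction. In that paper the
bundles $X_{\Sigma_n,k_0,k_\infty}$ are defined for $n>0$ only, and
proposition~\ref{prop:missing} shows that the theorem fails unless
$n=0$ is admitted. The flag variety, which is named separately in
\cite{Keb}, is covered by the last item.

The original proof rests on several other classifications. Over a
point it uses \name{Iskovskikh}'s list of \name{Fano} threefolds, the
uniqueness of the quasihomogeneous $V_{22}$, \name{Mori}'s list of
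extremal contractions, theorems of \name{B\u{a}descu} and of
\name{Huckleberry} and \name{Oeljeklaus}, and the main theorem of the
companion paper \cite{KebSL2}. Over surfaces it uses
\cite{KebSimple}. Related classifications are due to \name{Mukai} and
\name{Umemura} \cite{MU83} and to \name{Nakano} \cite{Nak89,Nak98} for
$SL_2$-threefolds, and to \name{Blanc}, \name{Fanelli} and
\name{Terpereau} \cite{BFT1,BFT2}, who treat the case $\dim Y>0$ up to
equivariant birational maps. We use none of these classifications.
From \cite{MU83} we take only the existence statement quoted above.

We fix one homomorphism $SL_2\to G$ and distinguish two cases. If
$SL_2$ acts trivially on $Y$, then $X$ is determined by the
fundamental vector fields on the open \name{Bia{\l}ynicki-Birula}
cell. These have a simple normal form, which yields the degenerations
over $\PP_1$ and the \name{Fano} varieties alike. If $SL_2$ acts
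non-trivially on $Y$, then $X$ is a bundle outside at most one fiber,
and it suffices to compute invariant extension classes.

Several ingredients come from earlier work.
Lemma~\ref{lem:div} is a form of the homology lemma of \cite{Keb}, and
lemma~\ref{lem:comp} is a standard argument from the \name{Sarkisov}
program, cf.~\cite{Cor95}. The product structure of the cell is an
instance of the local structure theorem \cite{BLV86}. A local analytic
version of it appears in \cite[lem.~4.4]{KebSL2}, and local equations
like those of proposition~\ref{prop:eq} in \cite[prop.~3.1]{KebSL2}.
The normal form \eqref{eq:nf} is known from \name{Zagier}'s canonical
\name{Rankin}--\name{Cohen} algebras \cite{Zag94,BN22}, and
\name{Guillot} \cite{Gui07} has related such vector fields to
quasihomogeneous $SL_2$-threefolds. The correspondence of orbits in
section~\ref{sec:open} is that of \name{Luna} and \name{Vust}
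\cite{LV83}. Invariant extension classes are used in \cite{BFT1}.

\section{The Open Cell}

\begin{assumption}
Throughout, $X$, $G$ and $\phi$ are as in theorem~\ref{main}. Since
$G$ is not solvable, we may fix a homomorphism $S:=SL_2\to G$ with
finite kernel. Then $S$ acts non-trivially on $X$.
\end{assumption}

\begin{notation}
Let $B=TU<S$ be the upper triangular group, with $T$ diagonal and $U$
unipotent. Let $e,\tau,f$ be the standard basis of $\mathfrak{sl}_2$,
so that $[e,f]=\tau$, $[\tau,e]=2e$ and $[\tau,f]=-2f$. These elements
act on functions as derivations.
\end{notation}

\subsection{Preliminaries}
As $G$ is a rational variety, $X$ and $Y$ are unirational. Besides the
elementary theory of rational surfaces and the list of finite
subgroups of $PGL_2$, we use the following facts.
\begin{enumerate}
\item[(F1)] $G$ acts on $Y$, and $\phi$ is equivariant
\cite[prop.~4.2.1]{BSU13}. The variety $X$ has an $S$-equivariant
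projective embedding \cite{Sum74}.

\item[(F2)] A line bundle of degree zero on the curves contracted by
$\phi$ is a pull-back from $Y$ \cite[thm.~3.7]{KM98}.

\item[(F3)] Terminal threefold singularities are isolated
\cite[cor.~5.18]{KM98}, so the singular points of $X$ are $S$-fixed.
By the \name{Reid}--\name{Tai} criterion \cite[(4.11)]{Rei87}, the
quotient singularity $\frac1r(1,1,c)$ is terminal only if $r\mid c+1$.

\item[(F4)] If $A=\bigoplus_{i\geq0}A_i$ is a regular, finitely
generated graded domain over $\C$, then $A_0$ is regular, and locally
over $\Spec A_0$ the ring $A$ is a polynomial ring in homogeneous
variables \cite{BB73}.
\end{enumerate}

\begin{lem}\label{lem:div}
Let $D\subset X$ be a prime divisor. If $\phi(D)=Y$, then $D$ is
$\phi$-ample. Otherwise $D$ is the full preimage of a prime divisor of
$Y$.
\end{lem}
\begin{proof}
In the first case $D$ has positive degree on some curve in a general
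fiber, and $\rho(X/Y)=1$. In the second case $D$ misses a general
fiber. By (F2) and $\phi_*\cO_X=\cO_Y$, a multiple of $D$ is then the
pull-back of an effective divisor.
\end{proof}

\begin{lem}[Comparison Lemma]\label{lem:comp}
Let $\phi':X'\to Y$ be a morphism from a normal projective variety. If
$X$ and $X'$ are isomorphic over $Y$ outside subsets of codimension at
least two, then $X\cong X'$ over $Y$.
\end{lem}
\begin{proof}
Let $D'$ be a general hyperplane section of $X'$. Its transform
$D\subset X$ dominates $Y$, hence is $\phi$-ample. So both varieties
are the relative $\Proj$ of
$\bigoplus_k\phi_*\cO(kD)=\bigoplus_k\phi'_*\cO(kD')$.
\end{proof}

\subsection{The Construction of the Cell}
Embed $X$ equivariantly into a projective space which it spans. Let
$W$ be the $S$-module of linear forms, $N>0$ its largest weight, and
$W_N$ the corresponding weight space. For $0\neq h\in W_N$, the affine
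set $\Omega_h:=\{h\neq0\}\subset X$ is $B$-stable. Grade its
coordinate ring $A$ by the eigenvalues of $-\tau$. As $A$ is generated
by $W/h$, all degrees are non-negative. The derivations $e$ and $f$
have degrees $-2$ and $2$. Since $eh=0$, the function
\begin{equation}\label{eq:x}
x:=\frac{fh}{Nh}\in A_2\quad\text{satisfies}\quad ex=1.
\end{equation}

\begin{notation}
Call $\Omega:=\bigcup_h\Omega_h$ the ``open cell''. Let $F\subset X$
be the common zero set of the forms of weight less than $N$. Then
$F\subset\Omega$ and $F\cap\Omega_h=\Spec A_0$. Let $p:\Omega\to F$ be
the retraction given by $A_0\subset A$. It sends each point to a limit
point of its $T$-orbit.
\end{notation}

By \eqref{eq:x}, $\Omega$ contains no $S$-fixed point, so $S.\Omega$
is smooth. By (F4), $F$ is a unirational projective manifold, and $p$
is a \name{Zariski} locally trivial bundle of affine spaces. The
points of $F$ are represented by lowest weight vectors in an isotypic
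component $R_N\otimes M$ of $W^*$. Hence the \name{Veronese} and
\name{Segre} embeddings give an equivariant isomorphism
\begin{equation}\label{eq:SF}
S.F\cong\PP_1\times F,
\end{equation}
where $S$ acts on the first factor only.

\begin{lem}\label{lem:cases}
If $S$ acts trivially on $Y$, then one of the following holds:
\begin{enumerate}
\item $Y$ is a smooth surface and $X\cong Y\times\PP_1$;
\item $\dim Y\leq1$, and $\phi$ maps $F$ isomorphically onto $Y$;
\item $Y$ is a point and $F\cong\PP_1$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\phi|_\Omega=\phi\circ p$, so $\phi(F)=Y$. If $\dim F=2$,
then $X\cong\PP_1\times F$ by \eqref{eq:SF}. The extremal contraction
$\phi$ contracts the $S$-orbits and is therefore the projection to
$F$. If $\dim F=\dim Y=1$, then $F\to Y$ has degree one, because the
general $\phi$-fiber is irreducible. In the remaining cases $Y$ is a
point and $\dim F\leq1$.
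\end{proof}

\begin{lem}[The Cell Determines $X$]\label{lem:cell}
Suppose that $S$ acts trivially on $Y$. Let $X'$ be a normal
projective $S$-variety over $Y$, and $\Omega'\subset X'$ an open set
such that $X'\setminus S.\Omega'$ contains no divisor. If there is an
isomorphism $\Omega\cong\Omega'$ over $Y$ which respects $e$ and $f$,
then $X\cong X'$. The condition on $\Omega'$ is satisfied by
$\Omega\subset X$ itself.
\end{lem}
\begin{proof}
Every $\phi$-fiber contains a curve $S.z$ with $z\in F$. By
lemma~\ref{lem:div}, every prime divisor of $X$ meets one of these
curves, and they lie in $S.\Omega$. This proves the last assertion.

The vector fields of $\mathfrak{sl}_2$ on $X\times X'$ are tangent to
the graph of the given isomorphism. Its closure is therefore
$S$-stable, and the isomorphism extends to $S.\Omega\cong S.\Omega'$.
Now apply lemma~\ref{lem:comp}.
\end{proof}

\subsection{The Normal Form}

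\begin{lem}\label{lem:nf}
Let $x\in A_2$ be any function with $ex=1$, and set $A':=\ker
e\subset A$. Then $A=A'[x]$ is a polynomial ring over $A'$, and
\begin{equation}\label{eq:nf}
e=\partial_x,\qquad -\tau=2x\partial_x+E,\qquad
f=(\Phi-x^2)\partial_x-xE+\theta .
\end{equation}
Here $E$ is the \name{Euler} derivation of the graded ring $A'$,
$\theta$ is a derivation of $A'$ of degree $2$, and $\Phi\in A'_4$.
\end{lem}
\begin{proof}
As $e$ is locally nilpotent, \name{Taylor}'s formula gives $A=A'[x]$.
The first two formulas follow. The derivation
$f_0:=-x^2\partial_x-xE$ satisfies $[e,f_0]=\tau$. So $f-f_0$ commutes
with $e$, and hence maps both $x$ and $A'$ into $A'$.
\end{proof}

The ring $A'$ is regular because $A$ is, so (F4) applies to it. If $F$
is a point, then $A'=\C[u,v]$ with variables of positive degrees $a$
and $b$, and $E=au\partial_u+bv\partial_v$. In this case
\eqref{eq:nf} shows that the $S$-orbit of a point of $\Omega$ is open
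if and only if the determinant
\begin{equation}\label{eq:J}
J:=au\,\theta(v)-bv\,\theta(u)\in A'_{a+b+2}
\end{equation}
does not vanish there.

\begin{prop}\label{prop:eq}
In case (2) of lemma~\ref{lem:cases}, suppose that $S$ has no open
orbit. Then there is a graded $\cO_Y$-algebra $\cA$, locally a
polynomial ring in $2-\dim Y$ variables of positive degree, such that
either
\begin{enumerate}
\item[(a)] $X\cong\Proj_Y\cA[y_0,y_1]$ with $\deg y_i=1$, or
\item[(b)] $X\cong\Proj_Y\cA[y_0,y_1,y_2]/(y_0y_2-y_1^2-\Phi)$ with
$\deg y_i=2$. Here $0\neq\Phi\in H^0(Y,\cA_4)$, and the variables of
$\cA$ have even degree.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that $\theta=\psi E$ with $\psi\in A'_2$. If $Y$ is a
point, this follows from $J=0$. If $Y$ is a curve, then locally
$A'=A_0[u]$. The ring $A_0$ consists of functions on $Y$, so $\theta$
kills it. The element $\theta(u)$ has positive degree and is therefore
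divisible by $u$, as required.

Replacing $x$ by $x-\psi$, we achieve $\theta=0$. This condition
determines $x$, since it gives $fu=-x\,Eu$. Hence the local functions
$x$ and $\Phi=fx+x^2$ glue. The rings $A'$ glue to an algebra $\cA$,
and
$$
\Omega=\Spec_Y\cA[x],\qquad e=\partial_x,\qquad
f=(\Phi-x^2)\partial_x-xE .
$$

If $\Phi=0$, let $X'$ be the variety in (a). Let $S$ act trivially on
$\cA$, and on the $y_i$ by $e=y_0\partial_{y_1}$,
$f=y_1\partial_{y_0}$. Identify $\Omega$ with $\Omega':=\{y_0\neq0\}$
by sending $x$ to $y_1/y_0$ and $q\in\cA_i$ to $q/y_0^i$. On $\Omega'$
we find $e=\partial_x$, $fx=-x^2$ and $fq=-ixq$, as on $\Omega$.

Now let $\Phi\neq0$. At a general point $z$ of $\{x=0\}$, the vector
field $f-\Phi(z)e$ vanishes. This element of $\mathfrak{sl}_2$ is
semi-simple, so the isotropy group of $z$ contains a maximal torus,
and in particular $-1$. Thus $-1\in T$ acts trivially on
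$\{x=0\}=\Spec_Y\cA$, and all degrees are even. Let $X'$ be the
variety in (b). It is normal, since its affine cone is a hypersurface
which is smooth in codimension one. Let $S$ act by
$$
e=y_0\partial_{y_1}+2y_1\partial_{y_2},\qquad
f=2y_1\partial_{y_0}+y_2\partial_{y_1}.
$$
Identify $\Omega$ with $\Omega':=\{y_0\neq0\}$ by sending $x$ to
$y_1/y_0$ and $q\in\cA_i$ to $q/y_0^{i/2}$. Then $y_2/y_0=x^2+\Phi$,
so that $e=\partial_x$, $fx=\Phi-x^2$ and $fq=-ixq$ on $\Omega'$.

In both cases all $y_i$ vanish on $X'\setminus S.\Omega'$, so this set
lies in the curve $\Proj_Y\cA$. Lemma~\ref{lem:cell} gives $X\cong
X'$.
\end{proof}

\section{Models over Curves}

\subsection{The Construction of the Degenerations}

\begin{example}\label{ex:deg}
Let $r\in\{1,2\}$ and $k,l\geq0$ with $r\mid k+l$. Consider the two
hypersurfaces
$$
\{y_0y_2-y_1^2=\lambda^ku^r\}\quad\text{and}\quad
\{y_0y_2-y_1^2=\mu^l\tilde u^r\}
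$$
in $\PP_{(1,1,1,2/r)}\times\C$, where $\lambda$ and $\mu$ are the
coordinates on $\C$. Glue them by $\lambda\mu=1$ and
$u=\mu^{(k+l)/r}\tilde u$. For $r=2$ and odd $k,l$ the result is a
``quadric-degeneration''. For $r=1$ it is an ``$\FF_4$-degeneration''.
These are the varieties of \cite[sects.~2.1 and 2.3]{Keb}, where the
charts for $r=1$ are described as the quotients of the charts for
$r=2$ by $u\mapsto-u$.
\end{example}

\subsection{The Characterization of the Degenerations}

\begin{prop}\label{prop:curve}
If $Y$ is a curve, then $X$ is a linear $\PP_2$-bundle over $\PP_1$, a
quadric-degeneration or an $\FF_4$-degeneration.
\end{prop}
\begin{proof}
Being unirational, $Y$ is $\PP_1$. Suppose first that $S$ acts
non-trivially, hence transitively, on $Y$. Then $X$ is smooth, and the
fibers $X_\eta$ are \name{del Pezzo} surfaces. Over the open $U$-orbit
$U.\eta$, the variety $X$ is the product $U\times X_\eta$. So every
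curve in $X_\eta$ is cut out by a prime divisor which dominates $Y$,
and is ample by lemma~\ref{lem:div}. Thus $X_\eta\cong\PP_2$. The
bundle is \name{Zariski} locally trivial, hence linear.

If $S$ acts trivially on $Y$, then proposition~\ref{prop:eq} applies,
and $\cA$ is the symmetric algebra of a line bundle $\cL$ placed in
some degree $a$. In case (a), $X$ is a $\PP_{(1,1,a)}$-bundle. Its
singularities are isolated, so $a=1$.

In case (b) we have $r:=4/a\in\{1,2\}$, and $\Phi$ is a section of
$\cL^r$. The fibers over the zeros of $\Phi$ are the cones $\FF_a$,
and all other fibers are smooth. So $G$ fixes the zeros of $\Phi$.
Since $G$ has a dense orbit in $Y$, there are at most two of them, and
we may write the divisor of $\Phi$ as $k[0]+l[\infty]$. Trivializing
$\cL$ over the two standard charts gives the equations of
example~\ref{ex:deg}. Finally, suppose that $r=2$ and that $k$ is
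even. Then the divisor $\{y_0=0,\ y_1=\sqrt{-1}\,\lambda^{k/2}u\}$
meets the general fiber, a smooth quadric, in a single line. This
contradicts lemma~\ref{lem:div}.
\end{proof}

\section{Models over Surfaces}

\subsection{The Construction of the Bundles}
The ``standard action'' of $S$ on $\Sigma_n=\PP(\cO\oplus\cO(n))$,
$n\geq0$, is the one induced by the action on the base of
$\pi:\Sigma_n\to\PP_1$. Let $C_0$ and $C_\infty$ be disjoint invariant
sections with $C_\infty^2=-n$. If $n>0$, they are the only invariant
curves, and contracting $C_\infty$ gives the standard action on
$\FF_n$. If $n=0$, the invariant curves are the $\PP_1\times\{t\}$.
The surface $\Sigma_0$ also carries the ``diagonal action''. For both
actions on $\Sigma_0$, $\pi$ is the first projection.

\begin{example}\label{ex:cone}
For $n\geq1$ and $d\in\Z$, let $X_{\FF_n,d}\to\FF_n$ be the quotient
of $(\C^3\setminus0)\times\PP_1$ by the $\C^*$-action
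$$
t.(y_0,y_1,y_2;w)=(ty_0,ty_1,t^ny_2;t^dw).
$$
Then $X_{\FF_1,d}=\PP(\cO_{\PP_2}\oplus\cO_{\PP_2}(d))$, and
$X_{\FF_n,d}$ is its quotient by $\Z_n$ acting on $y_2$. In particular
$X_{\FF_n,d}$ is normal and projective. Away from the vertex it is
$\PP(\cO\oplus\pi^*\cO(d))$. Over the vertex it has two points of
types $\frac1n(1,1,\pm d)$.

For $n=2$ and odd $d$, the involution of $X_{\FF_1,d}$ can also be
written as $(-y_0,-y_1,y_2;-w)$. These quotients are the ``singular
$\PP_1$-bundles over $\FF_2$'' of \cite[ex.~3.3]{Keb}.
\end{example}

\begin{example}\label{ex:twist}
Let $D$ be an effective divisor on $\Sigma_n$, and let $\cE_D$ be the
preimage of $\pi^*\cO(1)(-D)$ under the evaluation map
$\cO^2\to\pi^*\cO(1)$. There is an extension
\begin{equation}\label{eq:ED}
0\to\pi^*\cO(-1)\to\cE_D\to\pi^*\cO(1)(-D)\to0 .
\end{equation}
Its class is $s\cdot\pi^*\epsilon$, where $s$ is an equation of $D$
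and $\epsilon\in H^1(\PP_1,\cO(-2))$ is the class of the \name{Euler}
sequence. Set
$$
X_{\Sigma_n,k_0,k_\infty}:=\PP(\cE_{k_0C_0+k_\infty C_\infty}).
$$
The quotient in \eqref{eq:ED} defines a section $\sigma$, which for
$D=0$ is the graph of $\pi$ in $\Sigma_n\times\PP_1$. Adding a smooth
curve $C$ to $D$ amounts to the elementary transformation whose center
is the curve in $\sigma$ over $C$ \cite{Mar73}. So for $n>0$ these are
the bundles of \cite[sect.~3.3.1]{Keb}.

If $n=0$ and $D$ is a sum of curves $\PP_1\times\{t\}$, then
\eqref{eq:ED} splits on such a curve $C$ exactly if $C\subset D$. The
surface over $C$ is $\Sigma_2$ in that case, and $\Sigma_0$ otherwise.
\end{example}

\begin{example}\label{ex:diag}
Let $\delta\subset\Sigma_0$ be the diagonal and $n\geq1$. Let $\cK_n$
be the kernel of the sum of the restriction maps
$\cO(n,0)\oplus\cO(0,n)\to\cO_\delta(n)$. Then
$X_{\Sigma_0,n}:=\PP(\cK_n)$ is the elementary transform defined in
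\cite[sect.~3.3.2]{Keb}. Projection to the first summand gives
\begin{equation}\label{eq:K}
0\to\cO(-1,n-1)\to\cK_n\to\cO(n,0)\to0 .
\end{equation}
This sequence does not split, because a splitting would give a
non-zero map $\cO(n,0)\to\cO(0,n)$.
\end{example}

\subsection{The Reduction to Extension Classes}
If $Y$ is a surface on which $S$ acts trivially, then
lemma~\ref{lem:cases} gives $X\cong Y\times\PP_1$. We may therefore
work in the following situation.

\begin{assumption}\label{ass:surf}
$Y$ is a surface with non-trivial $S$-action. Let $Y^\circ$ be the
complement of the $S$-fixed points, and set
$X^\circ:=\phi^{-1}(Y^\circ)$.
\end{assumption}

\begin{lem}\label{lem:base}
The $S$-surface $Y$ is $\Sigma_n$ or $\FF_n$ with the standard action,
$\Sigma_0$ with the diagonal action, or $\PP(R_2)$. All $\phi$-fibers
are curves, and $X^\circ\to Y^\circ$ is a smooth morphism with fibers
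$\PP_1$.
\end{lem}
\begin{proof}
The minimal resolution $\tilde Y$ is rational. So it arises from
$\PP_2$ or some $\Sigma_n$ by repeatedly blowing up $S$-fixed points.
Up to conjugation, the non-trivial homomorphisms from $S$ to $PGL_3$,
to $\Aut(\Sigma_0)$, and to $\Aut(\Sigma_n)=R_n\rtimes(GL_2/\Z_n)$ for
$n>0$, give the smooth surfaces of the list. Among these, only
$\FF_1=\PP_2$ has a fixed point, and its blow-up is $\Sigma_1$. Hence
$\tilde Y$ is in the list, and so is $Y$.

By lemma~\ref{lem:div}, no divisor is mapped to a point. Both
$X^\circ$ and $Y^\circ$ are smooth, so $\phi$ is flat over $Y^\circ$,
and its smooth fibers are rational curves. Suppose that some fiber
over $Y^\circ$ is singular as a scheme. Then the same holds over a
whole orbit $C$, which is a curve and hence isomorphic to $S/B$.

A general hyperplane section $L$ of $Y$ meets $C$ in some point
$\eta$. By \name{Bertini}, $\phi^{-1}(L)$ is a smooth surface. Its
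anticanonical bundle is ample on the fibers and has degree two on
them. So $X_\eta$ is a union of two $(-1)$-curves. The isotropy group
of $\eta$ is connected and preserves each of them. Thus $\phi^{-1}(C)$
has two components, contrary to lemma~\ref{lem:div}.
\end{proof}

\begin{prop}\label{prop:ext}
Let $P\to\Sigma$ be a smooth projective $S$-equivariant morphism with
fibers $\PP_1$, which is not a split linear bundle.
\begin{enumerate}
\item Let $\Sigma$ be $\Sigma_n$, $n\geq0$, or $\Sigma_n\setminus
C_\infty$, $n\geq1$, with the standard action. Then
$P\cong\PP(\cE_D|_\Sigma)$ for an $S$-invariant effective divisor $D$
contained in $\Sigma$.
\item Let $\Sigma$ be $\Sigma_0$ with the diagonal action. Then
$P\cong X_{\Sigma_0,n}$ for some $n\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C$ be the $B$-stable fiber of $\pi:\Sigma\to\PP_1$, and let
$Z\subset P$ be the ruled surface over $C$. We claim that $Z\to C$ has
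a $B$-stable section.

If $C\cong\PP_1$, the sections of non-positive self-intersection are
parametrized by a point or by $\PP_1$, and \name{Borel}'s fixed point
theorem provides a stable one among them. If $C\cong\C$, the isotropy
group in $B$ of a general point of $C$ is $U\rtimes\Z_n$. This group
fixes a point of the fiber, because $U$ either has a unique fixed
point there or acts trivially. The closure of the $B$-orbit of that
point is proper and birational over $C$, hence a section.

Since $P=S\times_BZ$, we obtain an $S$-stable section $\sigma\subset
P$. Let $\cL$ be its conormal bundle. The direct image of
$\cO_P(\sigma)$, tensored with $\cL$, is an equivariant extension
$$
0\to\cL\to\cE\to\cO\to0
$$
with $P=\PP(\cE)$. By construction, either $\pi$ is affine or $\cL$
has non-negative degree on its fibers. So $R^1\pi_*\cL=0$, and the
extension class is a non-zero element
$$
\xi\in H^1(\PP_1,\pi_*\cL)^S .
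$$

In case (1), $U$ acts trivially on $C$ and therefore on $\cL|_C$. The
$B$-module $H^0(C,\cL|_C)$ is thus a direct sum of characters.
Accordingly, $\pi_*\cL$ is an equivariant direct sum of line bundles
$\cO(d)$. The module $H^1(\PP_1,\cO(d))\cong R_{-d-2}$ has invariants
only for $d=-2$. Hence $\xi=s\cdot\pi^*\epsilon$ for a non-zero
equivariant map $s:\pi^*\cO(-2)\to\cL$. If $D$ is the divisor of $s$,
then our extension is a twist of \eqref{eq:ED}.

In case (2), write $\cL=\cO(d,n-1)$ with $n\geq1$. By \name{Schur}'s
lemma, $H^1(\PP_1,\pi_*\cL)\cong R_{-d-2}\otimes R_{n-1}$ has
invariants only for $d=-n-1$, and then they form a line. The sequence
\eqref{eq:K} is equivariant and non-split, so its class spans this
line.
\end{proof}

\subsection{The Characterization of the Bundles}

\begin{prop}\label{prop:surf}
Under assumption~\ref{ass:surf}, $X$ is one of the varieties named in
theorem~\ref{main}.
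\end{prop}
\begin{proof}
We apply proposition~\ref{prop:ext} to each surface of
lemma~\ref{lem:base}.
\begin{description}
\item[$\Sigma_0$, diagonal action] Here $X$ is split or $X\cong
X_{\Sigma_0,n}$.

\item[$\PP(R_2)$] This surface is the quotient of the preceding one by
the exchange of the factors. The pull-back $X\times_Y\Sigma_0$ is
split or some $X_{\Sigma_0,n}$, and $X$ is its quotient by $\Z_2$.

\item[$\Sigma_n$, standard action] Here $X$ is split or
$X\cong\PP(\cE_D)$. For $n>0$, the invariance of $D$ means that
$D=k_0C_0+k_\infty C_\infty$. For $n=0$, the last paragraph of
example~\ref{ex:twist} shows that the components of $D$ are
$G$-stable. As $G$ has a dense orbit in the second factor of
$\Sigma_0$, there are at most two of them, and we may call them $C_0$
and $C_\infty$.

\item[$\FF_n$, standard action] Here $Y^\circ=\Sigma_n\setminus
C_\infty$ and $\Pic(Y^\circ)=\pi^*\Pic(\PP_1)$. If $X^\circ$ is split,
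then lemma~\ref{lem:comp} gives $X\cong X_{\FF_n,d}$ for some $d$. By
(F3), $n$ divides both $1+d$ and $1-d$. So either $n=1$, or $n=2$ and
$d$ is odd.

Otherwise $X^\circ\cong\PP(\cE_{kC_0}|_{Y^\circ})$. This vector bundle
is trivial away from $C_0$, so it extends to a vector bundle $\cE$ on
$Y$. Lemma~\ref{lem:comp} gives $X\cong\PP(\cE)$. The singularities of
$X$ are isolated, so $n=1$. Blowing up the fiber over the fixed point
yields $X\times_Y\Sigma_1=X_{\Sigma_1,k,0}$. \qedhere
\end{description}
\end{proof}

The next statement is not needed for theorem~\ref{main}. It justifies
the correction made in the introduction.

\begin{prop}\label{prop:missing}
If $k:=k_0+k_\infty>0$, then $X=X_{\Sigma_0,k_0,k_\infty}$ satisfies
the hypotheses of theorem~\ref{main}. It is not isomorphic to a split
$\PP_1$-bundle, to any $X_{\Sigma_0,n}$, or to any
$X_{\Sigma_n,l_0,l_\infty}$ with $n>0$.
\end{prop}
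\begin{proof}
Let $\C^*$ act on the second factor of $\Sigma_0$. Then $S\times\C^*$
acts on $X$ with finite kernel and with the open orbit
$(\Sigma_0\setminus\delta)\times\C^*$.

The section $\sigma$ has normal bundle $\cO(2,-k)$, so that
$-K_X=2\sigma+\phi^*\cO(0,k+2)$. Consider any $\PP_1$-bundle structure
on $X$. Its general fiber $\ell$ satisfies $-K_X.\ell=2$ and
$\sigma.\ell\geq0$. Therefore $\phi^*\cO(0,1)$ has degree zero on all
its fibers, and each surface $\phi^{-1}(\PP_1\times\{t\})$ is a union
of such fibers. One of these surfaces is $\Sigma_2$, which has only
one ruling. Hence $\phi$ is the only $\PP_1$-bundle structure on $X$.

Its base is $\Sigma_0$, and its splitting type varies among the lines
of one ruling. This does not happen for split bundles. Nor does it
happen for $X_{\Sigma_0,n}$, since the diagonal action is transitive
on each ruling.
\end{proof}

\section{Models over a Point}

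\begin{assumption}
In this section $Y$ is a point. Then every prime divisor of $X$ is
ample, and $\Cl(X)$ has rank one by (F2).
\end{assumption}

By lemma~\ref{lem:cases}, $F$ is $\PP_1$ or a point.

\subsection{The Case where $F$ is a Curve}

\begin{prop}\label{prop:Fcurve}
If $F\cong\PP_1$, then $X\cong\PP_3$ or $X\cong\Q_3$.
\end{prop}
\begin{proof}
Every divisor meets the complete curve $F\subset\Omega$. Hence
$\Cl(X)=\Cl(\Omega)=p^*\Pic(F)$ is generated by the closure $H$ of a
fiber of $p$. The divisor $D:=S.F\cong\PP_1\times F$ lies in the
smooth locus. Write $D\sim cH$. By adjunction, $K_D=\cO(-2,-2)$ is a
multiple of $H|_D$. Since $H.F=1$, we get $H|_D=\cO(1,1)$.

The image of $H^0(X,\cO(H))$ in $H^0(D,\cO(1,1))=R_1\otimes
H^0(F,\cO(1))$ is $S$-stable, hence of the form $R_1\otimes M$. The
pencil defined by $p$ shows that $M=H^0(F,\cO(1))$. Set
$\cR:=\bigoplus_kH^0(X,\cO(kH))$. It follows that the restriction map
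$$
\cR\to\bigoplus_kH^0(D,\cO(k,k))=\C[y_0,\dots,y_3]/(y_0y_3-y_1y_2)
$$
is surjective. Its kernel is generated by the equation $w\in\cR_c$ of
$D$. Thus $\cR$ is generated by $w$ and lifts of the $y_i$, and
$X=\Proj\cR$ is a hypersurface
$$
\{y_0y_3-y_1y_2=wq\}\subset\PP_{(1,1,1,1,c)},\qquad \deg q=2-c .
$$
If $q=0$, the divisor $\{y_0=0\}$ is reducible. This is impossible,
since its class is the positive generator of $\Cl(X)$. For the same
reason $X$ is not a quadric of rank four. So either $c=1$ and
$X\cong\Q_3$, or $c=2$ and $X\cong\PP_3$.
\end{proof}

From now on $F$ is a point. Then $W_N=\C h$ and
$\Omega=\Spec\C[x,u,v]\cong\C^3$, with $u$ and $v$ of degrees $a$ and
$b$. The components of $H:=\{h=0\}=X\setminus\Omega$ form a basis of
$\Cl(X)$, so $H$ is irreducible.

\subsection{The Case without an Open $S$-Orbit}

\begin{prop}\label{prop:noopen}
If $F$ is a point and $S$ has no open orbit, then $X$ is $\PP_3$,
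$\PP_{(1,1,1,2)}$, $\PP_{(1,1,2,3)}$ or $\Q_3$.
\end{prop}
\begin{proof}
Apply proposition~\ref{prop:eq}. In case (a) we have
$X\cong\PP_{(1,1,a,b)}$, say with $a\leq b$. By (F3), $a\mid b+1$ and
$b\mid a+1$. Thus $(a,b)$ is $(1,1)$, $(1,2)$ or $(2,3)$.

In case (b) we have
$X\cong\{y_0y_2-y_1^2=\Phi(u,v)\}\subset\PP_{(1,1,1,a/2,b/2)}$. If
$\Phi$ has a linear term, we eliminate that variable. We obtain a
space $\PP_{(1,1,1,c)}$, which was treated above. Otherwise $\Phi$ is
a non-zero quadratic form in those variables which have degree two.
It is not a square, since $H=\{y_0=0\}$ is irreducible. So $a=b=2$ and
$X\cong\Q_3$.
\end{proof}

\subsection{The Case of an Open $S$-Orbit}\label{sec:open}

Call an orbit of a finite subgroup of $PGL_2$ on $\PP_1$
``exceptional'' if its points have non-trivial isotropy. A non-trivial
cyclic group has two exceptional orbits, and both are fixed points.
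The other non-trivial groups are dihedral, tetrahedral, octahedral or
icosahedral. They have three exceptional orbits, with isotropy orders
$(2,2,n)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, respectively.

\begin{prop}\label{prop:open}
If $F$ is a point and $S$ has an open orbit, then $X$ is $\PP_3$,
$\Q_3$, $V_5$ or $V_{22}^S$.
\end{prop}

Let $S.z\cong S/\Gamma$ be the open orbit, and let $\bar\Gamma$ be the
image of the finite group $\Gamma$ in $PGL_2$. The map $g\mapsto g.z$
embeds $\C(X)$ into $\C(S)$. Recall that $\C[S]$ is factorial and that
its units are constant. We use the normal form \eqref{eq:nf} for the
function $x$ of \eqref{eq:x}. The proof has four steps.

\begin{proof}[Step 1: The Degrees]
The complement of $S.z$ contains at most one prime divisor. Indeed,
two of them would have linearly equivalent multiples, which would give
a non-constant unit on $S$. Up to a constant, the determinant
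\eqref{eq:J} is therefore a power $w^i$ of an irreducible homogeneous
polynomial $w\in\C[u,v]$.

Write $a=c\alpha$ and $b=c\beta$ with $\alpha$, $\beta$ coprime. Then
$w$ is $u$, $v$ or $u^\beta-\kappa v^\alpha$ with $\kappa\in\C^*$.
After a homogeneous change of variables we may assume that $w=u$,
unless $w$ is of the third type and $\alpha,\beta\geq2$. In that case,
comparing degrees gives
$$
c\,(i\alpha\beta-\alpha-\beta)=2 .
$$
The number $\alpha\beta-\alpha-\beta=(\alpha-1)(\beta-1)-1$ is
positive and odd. It follows that $i=1$, $c=2$ and
$\{\alpha,\beta\}=\{2,3\}$. So we are left with two cases:
\begin{enumerate}
\item[(I)] $w=u$;
\item[(II)] $(a,b)=(4,6)$, and $J$ is a constant multiple of
$w=u^3-\kappa v^2$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Step 2: The Roots of $h$]
Let $\tilde z$ be a vector representing $z$. The function $g\mapsto
h(g.\tilde z)$ on $S$ is $U$-invariant of weight $N$. So it is a
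binary form of degree $N$ in the entries of the lower row of $g$. Let
$O\subset B\backslash S=\PP_1$ be the set of its roots, and set
$m:=|O|$. As $H$ is irreducible, $O$ is a single $\Gamma$-orbit. The
form is $\Gamma$-semi-invariant, so it equals
$(\ell_1\cdots\ell_m)^{N/m}$ with pairwise non-proportional linear
forms $\ell_j$.

Set $x_j:=f\ell_j/\ell_j$. This function has a simple pole along
$\{\ell_j=0\}$ and no other pole. Since $f^2\ell_j=0$, we have
$fx_j=-x_j^2$. Hence
\begin{equation}\label{eq:mean}
x=\frac1m\sum_jx_j,\qquad
\Phi=fx+x^2=\Big(\frac1m\sum_jx_j\Big)^2-\frac1m\sum_jx_j^2 .
\end{equation}
If $m=1$, then $\Phi=0$. If $m>1$, then $\Phi$ has a double pole along
$\{\ell_1=0\}$, so $\Phi\neq0$.

The $\Gamma$-orbit of a point $Bg\in\PP_1$ corresponds to the
$B$-orbit of $g.z$, and the two isotropy groups are conjugate.
Moreover, $U$ acts on $\Omega$ by translating $x$. So the
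$\Gamma$-orbits other than $O$ correspond to the $T$-orbits in
$\{x=0,\ w\neq0\}$, with isomorphic isotropy groups. These groups have
order $a$ and $b$ on the two axes of the $(u,v)$-plane, and order $c$
elsewhere. The isotropy orders in $\bar\Gamma$ are obtained by
dividing by $c$.
\end{proof}

\begin{proof}[Step 3: Case (I) does not Occur]
Here only one axis meets $\{w\neq0\}$, so there is at most one
exceptional orbit other than $O$. Thus either $\bar\Gamma$ is trivial,
or it is cyclic and $O$ is one of its fixed points. In both cases
$m=1$ and $\Phi=0$.

On $S$, the function $u$ has neither zeros nor poles outside
$\{\ell_1=0\}$. Comparing weights, we find that it is a constant
multiple of $\ell_1^{-a}$. Hence $fu=-axu$, that is, $\theta(u)=0$.
Since $J=au\,\theta(v)$ is a constant times a power of $u$, we may
rescale $v$ so that
$$
f=-x^2\partial_x-xE+u^j\partial_v,\qquad aj=b+2 .
$$
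Now consider the normal variety
$$
X':=\{y_0z_1-y_1z_0=t^j\}\subset\PP_{(1,1,b+1,b+1,a)},
$$
with the $S$-action given by $e=y_0\partial_{y_1}+z_0\partial_{z_1}$
and $f=y_1\partial_{y_0}+z_1\partial_{z_0}$. The chart
$\Omega':=\{y_0\neq0\}$ has the coordinates $x=y_1/y_0$, $u=t/y_0^a$
and $v=z_0/y_0^{b+1}$, and $z_1/y_0^{b+1}=xv+u^j$. So $e=\partial_x$,
$fx=-x^2$, $fu=-axu$ and $fv=u^j-bxv$, as on $\Omega$. The complement
of $S.\Omega'$ is the curve $\{y_0=y_1=t=0\}$. By
lemma~\ref{lem:cell}, $X\cong X'$.

However, the chart $\{z_0\neq0\}$ of $X'$ is the quotient of type
$\frac1{b+1}(1,a,0)$ of the affine space with coordinates $y_0$, $t$,
$z_1$. Here $b+1\geq2$, and $a$ is prime to $b+1$ because it divides
$b+2$. So $X'$ is singular along a curve, contrary to (F3).
\end{proof}

\begin{proof}[Step 4: Case (II)]
By step 2 there are exactly two exceptional orbits other than $O$,
with isotropy orders $2$ and $3$. So $\bar\Gamma$ is not cyclic, and
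$O$ is the third exceptional orbit, with isotropy order $2$, $3$, $4$
or $5$. Changing the point $z$ moves $O$ by an arbitrary element of
$S$. We may therefore assume that $O$ is the set of vertices of a
fixed regular triangle, tetrahedron, octahedron or icosahedron.

We claim that $O$ determines $X$. Since $m>1$, the element $\Phi\in
A'_4=\C u$ is not zero. The element $\theta(u)\in A'_6=\C v$ is not
zero either, because $u$ does not divide $J$. The formulas
$\Phi=fx+x^2$ and $\theta(\Phi)=f\Phi+4x\Phi$ now show that
$$
\C[\Omega]=\C[x,fx,f^2x]\subset\C(S).
$$
By \eqref{eq:mean}, this ring with its derivations $e$ and $f$ depends
only on $O$. The claim follows from lemma~\ref{lem:cell}.

Finally, the orbit closures $\PP_3$, $\Q_3$, $V_5$ and $V_{22}^S$ in
$\PP(R_m)$ satisfy the hypotheses of the proposition, because $R_m$ is
irreducible. For these varieties $h$ is the evaluation of a form at a
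fixed vector, so that $O$ is the set of roots of the form which
defines the orbit. They realize the four possible sets $O$, and $X$ is
one of them.
\end{proof}

Theorem~\ref{main} follows from lemma~\ref{lem:cases} and
propositions~\ref{prop:curve}, \ref{prop:surf}, \ref{prop:Fcurve},
\ref{prop:noopen} and \ref{prop:open}.

\end{document}
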